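\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Mct}{\mathcal{M}^{\textup{ct}}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\CH}{\mathcal{H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Div}{div}

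\begin{document}

\title{Derivations of the cohomology ring of the moduli space of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The Virasoro constraints (Eguchi, Hori and Xiong \cite{EHX}) and the Toda
recursions for $\CP^1$ are identities among intersection numbers. In degree 0,
they evaluate the Hodge integrals involving $\lambda_g$, $\lambda_{g-1}$ and
$\lambda_g\lambda_{g-1}$ (Getzler and Pandharipande \cite{GP}, Getzler,
Okounkov and Pandharipande \cite{GOP}). The operators in these identities raise
the exponents of a monomial in the classes $\psi_i$, so they act on expressions
for cohomology classes, and need not act on the classes themselves. We show that
there are operators of this kind which do. We construct derivations of the full
cohomology ring of $\Mbar_{g,n}$, and compute them on tautological classes. The
answer is divisible by $\lambda_g$, and the quotient preserves both Pixton's
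relations and the kernels of the Hodge pairings.

Let $\pi:\Mbar_{g,n+1}\to\Mbar_{g,n}$ be the universal curve, let
$\omega=\psi_{n+1}$, and let $\kappa_j=\pi_*(\omega^{j+1})$. For a stable tree
$\Gamma$, let $\iota_\Gamma:\Mbar_\Gamma\to\Mbar_{g,n}$ be the gluing map.
Denote by $S_{g,n}$ the strata algebra of compact type: it is spanned by the
formal expressions $\iota_{\Gamma*}\beta$, where $\beta$ is a polynomial in the
classes $\psi$ and $\kappa$ of the factors of $\Mbar_\Gamma$. It maps to
$H^*(\Mbar_{g,n},\Q)$, and onto the tautological ring of the moduli space
$\Mct_{g,n}$ of curves of compact type.

Let $x\in S_{g,n+1}$ be a class of degree $k$ on the universal curve. Write
$x(i)$ for its restriction to the $i$th marked point, and $x(e)$ for its
restriction to the node corresponding to an edge $e$ of $\Gamma$. There is a
derivation $D_x$ of $S_{g,n}$, of degree $k$, such that
\begin{equation} \label{Dx}
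D_x\psi_i = x(i)\,\psi_i , \qquad
D_x\kappa_j = j\,\pi_*(x\,\omega^{j+1}) , \qquad
D_x\iota_{\Gamma*}\beta = \iota_{\Gamma*}\Bigl( D_x\beta + \sum_e x(e)\,\beta
\Bigr) .
\end{equation}
Here, $D_x\beta$ is computed from the first two formulas on each factor of
$\Mbar_\Gamma$. For example, $D_1$ is the grading operator. We call $x$
\emph{balanced} if its integral over each component of the fibres of $\pi$
vanishes. Any class with $\pi_*x=0$ becomes balanced after a boundary
correction. (These notions are made precise in Section~\ref{trees}.)

\begin{theorem} \label{actual}
Let $n>0$, and let $x$ be balanced. There is a derivation $\DD_x$ of the ring
$H^*(\Mbar_{g,n},\C)$, of Hodge type $(g+k,g+k)$, such that
$$
\DD_x\alpha = \lambda_g\,D_x\alpha \qquad \text{for all $\alpha\in S_{g,n}$.}
$$
If $\alpha$ vanishes in $H^*(\Mct_{g,n},\Q)$, then $\lambda_gD_x\alpha$ vanishes
in $H^*(\Mbar_{g,n},\Q)$.
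\end{theorem}

Let $P_{g,n}\subset S_{g,n}$ be the ideal of Pixton's relations. Let $N_{g,n}$
be the kernel of the pairing $\int_{\Mbar_{g,n}}\alpha\beta\lambda_g$, and for
$g\ge2$, let $N'_{g,n}$ be the kernel of the pairing
$\int_{\Mbar_{g,n}}\alpha\beta\lambda_g\lambda_{g-1}$.

\begin{theorem} \label{formal}
If $x$ is balanced, then $D_x$ preserves the ideals $P_{g,n}$, $N_{g,n}$ and
$N'_{g,n}$. There is a class $\Div(x)\in S_{g,n}$, given by \eqref{div}, such
that
\begin{equation} \label{parts}
\int_{\Mbar_{g,n}} \bigl( D_x\alpha + \Div(x)\,\alpha \bigr) \lambda_g = 0
\qquad \text{for all $\alpha\in S_{g,n}$.}
\end{equation}
\end{theorem}

On $\M_g$, the operators are very simple. Let $\p_j=\p/\p\kappa_j$.

\begin{theorem} \label{smooth}
Let $g\ge2$. The Faber-Zagier ideal of $\Q[\kappa_1,\kappa_2,\dots]$, and the
kernel of the $\lambda_g\lambda_{g-1}$ pairing, are preserved by the derivations
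$$
D_k = \sum_{j=1}^\infty j \Bigl( \kappa_{j+k} -
\frac{\kappa_{k-1}\kappa_{j+1}}{2g-2} \Bigr) \p_j , \qquad k\ge2 ,
$$
and by the operator which acts on polynomials of degree $d$ as
$$
L_1 = \sum_{i,j=1}^\infty ij\,\kappa_{i+j+1}\p_i\p_j
- \sum_{j=1}^\infty j \Bigl( j+1+\frac{d+1}{g-1} \Bigr) \kappa_{j+1}\p_j .
$$
\end{theorem}

The derivations $D_k$ satisfy a deformation of the Virasoro commutation
relations:
$$
[D_k,D_l] = (l-k)D_{k+l} +
\frac{(k-1)\kappa_{l-1}D_{k+1}-(l-1)\kappa_{k-1}D_{l+1}}{2g-2} .
$$
We also compute the action of $D_x$ on the classes of any homogeneous semisimple
cohomological field theory, and in particular on the Gromov-Witten classes of
$\CP^1$ in all genera and degrees. Both of the Hodge classes studied in
\cite{GOP} enter the proof of Theorem~\ref{formal}: the statement about
$N_{g,n}$ rests on the formula for the $\lambda_g$ integrals, and the statement
about $N'_{g,n}$ on the fact that $\lambda_{g-1}$ is a degree 0 class of
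$\CP^1$.

We have not proved that $D_x$ acts on the tautological ring of $\Mct_{g,n}$ for
all $g$ and $n$; this would amount to removing the factor $\lambda_g$ from
Theorem~\ref{actual}. The ideal of all relations lies between $P_{g,n}$ and
$N_{g,n}$. It is in general smaller than $N_{g,n}$ (see Canning, Larson and
Schmitt \cite{CLS}), and a counterexample to the completeness of Pixton's
relations has been announced \cite{OA}. Theorems~\ref{formal} and~\ref{smooth}
do give an action on the tautological ring whenever that ring is Gorenstein or
Pixton's relations are complete. This covers $\M_g$ for $g\le23$ (Faber
\cite{F}; see \cite{Pix2}) and $g=25$ (Pixton \cite{Pix2}), the spaces
$\Mct_{1,n}$ (Tavakol \cite{Ta}), and the spaces of curves with rational tails
of genus $2$, $3$ and $4$ (Petersen, Tavakol and Yin \cite{PTY}).

The closest earlier results known to us concern sheaves and quivers, where
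Virasoro operators preserve the ideal of tautological relations (Kononov, Lim,
Moreira and Pi \cite{KLMP}, Lim and Moreira \cite{LM}). The differential
operators of Polishchuk \cite{Po} and Yin \cite{Y} on the tautological ring of
the Jacobian are linear over the base, whereas ours differentiate the classes
$\kappa_j$. Liu and Wang \cite{LW} have announced a proof of the Virasoro
conjecture for all smooth projective varieties. We do not use their theorem, but
two devices which we use appear in their paper: a descendant monomial is
regarded as a divisor on the curve, and $\psi_i$ is regarded, in Hodge
cohomology, as a map out of the tangent complex which is supported at the marked
point.

\section{Restriction to trees} \label{trees}

For a vertex $v$ of a stable tree $\Gamma$, of genus $g_v$ and valence $n_v$,
let $\chi_v=2g_v-2+n_v$. Let $A_\Gamma$ be the polynomial ring over $\Q$ in
variables $\kappa_{v,j}$, $j>0$, and $\psi_h$, where $h$ runs over the
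half-edges and legs. Set $\kappa_{v,0}=\chi_v$ and $\kappa_{v,-1}=0$, and write
$$
\kappa_v\Bigl[ \sum_j c_jz^j \Bigr] = \sum_j c_j\kappa_{v,j} .
$$
For an edge $e=\{h,h'\}$, let $\ell_e=\psi_h+\psi_{h'}$. If $\Gamma/e$ is the
contraction of $e$, then $A_{\Gamma/e}$ is a subring of $A_\Gamma$: the classes
$\kappa$ of the new vertex are the sums of those of the two ends of $e$.

We impose no bound on the degree of $\beta$ in the generators
$\iota_{\Gamma*}\beta$ of $S_{g,n}$. The product is given by the excess
intersection formula (Graber and Pandharipande \cite[Appendix]{GrP}). Formal
restriction to the open stratum of a tree $\Gamma'$ is the homomorphism
$\alpha\mapsto\alpha_{\Gamma'}$ from $S_{g,n}$ to $A_{\Gamma'}$ given by
\begin{equation} \label{restrict}
(\iota_{\Gamma*}\beta)_{\Gamma'} = \sum_{\Gamma'\to\Gamma} \beta
\prod_{e\in E(\Gamma)} (-\ell_e) ,
\end{equation}
where the sum is over all contractions. The following description is of a kind
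familiar from equivariant cohomology; compare the patching argument of Teleman
\cite{Te}.

\begin{lemma} \label{patch}
Restriction identifies $S_{g,n}$ with the ring of collections $(\alpha_\Gamma)$,
invariant under isomorphisms of trees, such that
$\alpha_\Gamma\equiv\alpha_{\Gamma/e} \bmod \ell_e$ for every edge $e$.
\end{lemma}
\begin{proof}
A contraction in \eqref{restrict} either factors through $\Gamma'/e$, or
contributes a multiple of $\ell_e$. Hence the congruences hold. Conversely, given
a nonzero collection, choose $\Gamma$ with the fewest edges such that
$\alpha_\Gamma\ne0$. Then $\alpha_\Gamma$ is divisible by each of the independent
linear forms $\ell_e$, and so by their product. There is therefore a unique
$\Aut(\Gamma)$-invariant $\beta$ such that $\alpha-\iota_{\Gamma*}\beta$ vanishes
on $\Gamma$. Induction proves surjectivity, and the same triangularity proves
injectivity.
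\end{proof}

Now let $x\in S_{g,n+1}$. Let $\Gamma_v$ be the tree obtained from $\Gamma$ by
attaching the leg $n+1$ to $v$, and let
$$
x_v(z) = \sum_j a_{v,j}z^j \in A_\Gamma[z]
$$
be the result of substituting $z$ for $\psi_{n+1}$, and $\kappa_{v,j}+z^j$ for
$\kappa_{v,j}$, in $x_{\Gamma_v}$. Let $\Gamma_h$ be the tree obtained by
inserting at $h$ a trivalent rational vertex carrying the leg $n+1$, and let
$x(h)\in A_\Gamma$ be the result of setting the variables of this vertex to zero
in $x_{\Gamma_h}$. If $e=\{h,h'\}$, then $x(h)=x(h')$, and we denote this element
by $x(e)$. Lemma~\ref{patch} shows that $x(h)\equiv a_{v,0}\bmod\psi_h$ for
$h\in v$.

The integral of $x$ over the component $v$ is
\begin{equation} \label{piv}
\pi_v(x) = \kappa_v[x_v(z)/z] + \sum_{h\in v} \frac{a_{v,0}-x(h)}{\psi_h}
\in A_\Gamma .
\end{equation}
On substituting into \eqref{restrict}, the usual formulas for the push-forward
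and pull-back of decorated strata become
\begin{equation} \label{push}
(\pi_*x)_\Gamma = \sum_v \pi_v(x) , \qquad
(\pi^*\alpha)_v = (\pi^*\alpha)(h) = \alpha_\Gamma .
\end{equation}
We say that $x$ is balanced if $\pi_v(x)=0$ for all $\Gamma$ and $v$.

\begin{lemma} \label{balance}
If $\pi_*x=0$, there is a balanced class with the same $x_v$ and $x(h)$ as $x$ on
the tree with one vertex.
\end{lemma}
\begin{proof}
For each separating divisor of $\Mbar_{g,n}$ with a chosen side $T$, let $c_T$ be
the integral of $x$ over $T$, and let $y_T\in S_{g,n+1}$ be the push-forward of
$\pi^*c_T$ from the divisor on which the point $n+1$ lies on $T$. Let
$e=\{h,h'\}$ be an edge of $\Gamma$ of this type, with $h$ on the side $T$. Its
contribution to $(y_T)_v$ and $y_T(h'')$ is $-\ell_ec_T$ at the vertices and the
other half-edges of $T$, is $-\psi_{h'}c_T$ at $e$, and is zero elsewhere. By
\eqref{piv}, it contributes $-c_T$ to $\pi_v(y_T)$ at the vertex of $h$, and
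$c_T$ at the vertex of $h'$. Here $c_T=\sum_{v\in T}\pi_v(x)$, which changes sign
when the two sides are exchanged. It follows that $x+\frac12\sum_Ty_T$ is
balanced.
\end{proof}

Define a derivation $D_x=\sum_vD_{x,v}$ of $A_\Gamma$, where $D_{x,v}$ acts only
on the variables of $v$, by
\begin{equation} \label{Dv}
D_{x,v}\psi_h = x(h)\,\psi_h , \qquad
D_{x,v}\kappa_{v,j} = j\,\kappa_v[z^jx_v(z)] .
\end{equation}

\begin{proposition} \label{derivation}
These derivations define a derivation of $S_{g,n}$ which satisfies \eqref{Dx}. If
$x$ is balanced and $\beta\in\bigotimes_vS_{g_v,n_v}$, then
$D_x\iota_{\Gamma*}\beta$ is a sum of terms $\iota_{\Gamma*}(c\,\beta)$ and
$\iota_{\Gamma*}(c\,D_y\beta)$, where $y$ is a balanced class at one of the
vertices.
\end{proposition}
\begin{proof}
We have $D_x\ell_e=x(e)\ell_e$. By Lemma~\ref{patch} applied to $x$, the elements
$x_v$, and $x(h)$ for $h\notin e$, agree modulo $\ell_e$ with those of
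$\Gamma/e$. Thus $D_x$ preserves the congruences of Lemma~\ref{patch}. The
formulas \eqref{Dx} follow from \eqref{restrict} and \eqref{push}.

The part of $D_x\beta$ which differentiates the factor $v$ is determined by the
pull-back of $x$ along $\iota_{\Gamma_v}$. Write this pull-back as
$\sum_iy_i\otimes c_i$, where $y_i\in S_{g_v,n_v+1}$, and the $c_i$ are linearly
independent classes on the other factors. Each $y_i$ is then balanced, and the
part in question is $\sum_ic_iD_{y_i}\beta$.
\end{proof}

\section{Calculation of $\int\lambda_gD_x\alpha$}

The $\lambda_g$ formula (Faber and Pandharipande \cite{FP}; see also \cite{GOP})
states that if $\sum_ik_i=2g-3+n$, then
\begin{equation} \label{lg}
\int_{\Mbar_{g,n}} \psi_1^{k_1}\dots\psi_n^{k_n}\lambda_g
= b_g\,\frac{(2g-3+n)!}{k_1!\dots k_n!} , \qquad \text{where }
\sum_{g=0}^\infty b_gt^{2g} = \frac{t/2}{\sin(t/2)} .
\end{equation}
Define a linear functional $I_v$ on polynomials in the variables $\kappa_{v,j}$
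and $\psi_h^{\pm1}$, $h\in v$, by
$$
I_v\Bigl( e^{-\kappa_v[\log\tau]} \prod_{h\in v}\psi_h^{k_h} \Bigr)
= \Bigl( \sum_{m=0}^\infty \frac{\tau_m}{(m+1)!} \Bigr)^{-\chi_v}
\prod_{h\in v} \frac{1}{k_h!} .
$$
Here $\tau=\sum_m\tau_mz^m$ is a general series with $\tau_0=1$, and $1/k!=0$ for
$k<0$. Let $\<\beta\>_v$ equal $b_{g_v}(\chi_v-1)!\,I_v(\beta)$ if $\beta$ has
degree $\chi_v-1$, and zero in all other degrees. Let $\<-\>_\Gamma$ be the
product of these functionals over the vertices.

The class $e^{-\kappa[\log\tau]}$ is obtained by adding any number of marked
points with insertion $\psi(1-\tau(\psi))$, and forgetting them. Hence
\eqref{lg} shows that $\<\beta\>_\Gamma=\int\lambda_g\,\iota_{\Gamma*}\beta$ for
$\beta\in A_\Gamma$. Let
$$
\ell_e^{-1} = \frac12 \sum_{k=0}^\infty (-1)^k \bigl(
\psi_h^k\psi_{h'}^{-k-1} + \psi_{h'}^k\psi_h^{-k-1} \bigr) .
$$
Only finitely many terms of this series contribute to the formulas below.

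\begin{lemma} \label{localize}
For $\alpha\in S_{g,n}$,
$$
\int_{\Mbar_{g,n}} \alpha\,\lambda_g = \sum_\Gamma \frac{1}{|\Aut(\Gamma)|}
\Bigl\< \alpha_\Gamma \prod_e (-\ell_e^{-1}) \Bigr\>_\Gamma .
$$
\end{lemma}
\begin{proof}
Let $\alpha=\iota_{\Gamma_0*}\beta$, and apply \eqref{restrict}. The factors
belonging to the edges of $\Gamma_0$ cancel. If $\Gamma\to\Gamma_0$ contracts an
edge $\{h,h'\}$, then $\beta$ involves neither $\psi_h$ nor $\psi_{h'}$, so that
every term has a negative exponent and contributes zero. The remaining terms sum
to $\<\beta\>_{\Gamma_0}$.
\end{proof}

Let
$$
\Div_v(x) = a_{v,0} + \sum_{h\in v} \psi_h\frac{\p x(h)}{\p\psi_h}
- \sum_{j\ge0} (j+1)\,a_{v,j}\kappa_{v,j}
+ \sum_{j\ge0}\sum_{m>0} m\,\kappa_{v,j+m} \frac{\p a_{v,j}}{\p\kappa_{v,m}} .
$$

\begin{lemma} \label{vertex}
If $\pi_v(x)=0$, then $\<D_{x,v}\beta+\Div_v(x)\beta\>_v=0$ for every polynomial
$\beta$ in the variables $\kappa_{v,j}$ and $\psi_h^{\pm1}$.
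\end{lemma}
\begin{proof}
Treat the variables of the other vertices as constants, and suppose that $x$ and
$\beta$ are homogeneous, with $\deg x+\deg\beta=d$. We show that for arbitrary
$a_{v,j}$ and $x(h)$,
\begin{equation} \label{defect}
I_v\bigl( D_{x,v}\beta+\Div_v(x)\beta \bigr)
= (d+1-\chi_v)\,I_v(a_{v,0}\beta) - I_v(\pi_v(x)\beta) .
\end{equation}
The lemma is the case $d=\chi_v-1$.

Both sides of \eqref{defect} are polynomials in $\chi_v$, so we may take
$\chi_v=-r$, where $r$ is a positive integer. Substitute
$\kappa_{v,j}=-(z_1^j+\dots+z_r^j)$ for $j\ge0$. Then $e^{-\kappa_v[\log\tau]}$
becomes $\prod_i\tau(z_i)$, and $I_v$ becomes the product of the functionals
$z_i^m\mapsto1/(m+1)!$ and $\psi_h^k\mapsto1/k!$. For any Laurent polynomial $F$,
we have
$$
I_v(F/z_i) = I_v\bigl( (z_i\p_{z_i}+1)F \bigr) , \qquad
I_v(F/\psi_h) = I_v(\psi_h\p_{\psi_h}F) .
$$
Apply these identities to $F=x_v(z_i)\beta$ and $F=x(h)\beta$ respectively, and
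sum over $i$ and $h$. The right-hand sides sum to
$I_v\bigl(D_{x,v}\beta+(\Div_v(x)-a_{v,0})\beta\bigr)$. On the left, we use
$$
\sum_i \frac{x_v(z_i)}{z_i} + \sum_h \frac{x(h)}{\psi_h}
= a_{v,0} \Bigl( \sum_i \frac{1}{z_i} + \sum_h \frac{1}{\psi_h} \Bigr)
- \pi_v(x) .
$$
By the same identities with $F=a_{v,0}\beta$, the first term contributes
$(d+r)I_v(a_{v,0}\beta)$. This proves \eqref{defect}.
\end{proof}

\begin{lemma}
If $x$ is balanced, there is a class $\Div(x)\in S_{g,n}$ with
\begin{equation} \label{div}
\Div(x)_\Gamma = \sum_v \Div_v(x) - \sum_e x(e) .
\end{equation}
\end{lemma}
\begin{proof}
We check the congruence of Lemma~\ref{patch}. Let $e=\{h,h'\}$ join $v$ to $v'$,
let $w$ be the resulting vertex of $\Gamma/e$, and work modulo $\ell_e$. We have
$a_{v,j}\equiv a_{v',j}\equiv a_{w,j}$. The ideal $(\ell_e)$ is preserved by
$\vartheta=\psi_h\p_{\psi_h}+\psi_{h'}\p_{\psi_{h'}}$, and by differentiation in
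all the other variables. Hence
$$
\Div(x)_\Gamma - \Div(x)_{\Gamma/e} \equiv a_{w,0} + \vartheta x(e) - x(e) .
$$
The equation $\pi_v(x)=0$ expresses $(a_{v,0}-x(e))/\psi_h$ by means of the other
terms of \eqref{piv}, and these are congruent to polynomials which do not involve
$\psi_h$ or $\psi_{h'}$. Thus $x(e)\equiv a_{w,0}+c\,\psi_h$, where
$\vartheta c=\vartheta a_{w,0}=0$, and the right-hand side vanishes.
\end{proof}

We now prove \eqref{parts}. Each term of the series $\ell_e^{-1}$ is multiplied
by $-x(e)$ under $D_x$. Applying Lemma~\ref{vertex} at every vertex to
$\alpha_\Gamma\prod_e(-\ell_e^{-1})$, we obtain
$$
\Bigl\< \bigl( D_x\alpha+\Div(x)\alpha \bigr)_\Gamma \prod_e (-\ell_e^{-1})
\Bigr\>_\Gamma = 0 ,
$$
and \eqref{parts} follows from Lemma~\ref{localize}. If $\alpha\in N_{g,n}$, then
for all $\beta$,
$$
\int (D_x\alpha)\,\beta\,\lambda_g
= - \int \alpha\,\bigl( D_x\beta+\Div(x)\beta \bigr) \lambda_g = 0 .
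$$
Thus $D_x$ preserves $N_{g,n}$.

\section{Calculation of $D_x\Omega$}

Consider a semisimple point of a Frobenius manifold with Euler field $E$. Let $V$
be the tangent space, let $\xi$ be quantum multiplication by $E$, and let $\mu$
be the grading operator, which is skew-adjoint. In the orthonormal basis of
normalized idempotents, $\xi$ is diagonal, with entries $u_i$. We follow the
conventions of Pandharipande, Pixton and Zvonkine \cite{PPZ}. The inverse
$M(z)=1+O(z)$ of the $R$-matrix satisfies $M(z)M(-z)^T=1$ and
\begin{equation} \label{ode}
z\p_zM = M(\mu+\xi/z) - \xi M/z .
\end{equation}

Let $q(z)=\mathbf{1}+p(z)$, where the coefficients of $p(z)\in V[z]$ are formal
parameters, and let $\tau(z)=M(z)q(z)$. For $\gamma_1,\dots,\gamma_n\in V[z]$,
define $\Omega^q_g(\gamma_1,\dots,\gamma_n)$ by its restrictions
\begin{equation} \label{Omega}
\Omega^q_g(\gamma)_\Gamma = \sum_i \prod_v e^{-\kappa_v[\log\tau_{i(v)}]}
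\prod_{e=\{h,h'\}} \bigl( M(\psi_h)M(\psi_{h'})^T \bigr)_{i(h)i(h')}
\prod_{a=1}^n \bigl( M(\psi_a)\gamma_a(\psi_a) \bigr)_{i(a)} .
\end{equation}
The sum is over labellings $i$ of the vertices by idempotents, and a half-edge
carries the label of its vertex. The edge factor is the identity matrix modulo
$\ell_e$, so Lemma~\ref{patch} applies. Writing this factor as the identity plus
a multiple of $\ell_e$ and expanding, we see that $\Omega^{\mathbf{1}}_g$ is the
sum of the terms of Givental's graph sum \cite{Giv} indexed by trees. By Teleman
\cite{Te}, the full graph sum equals any homogeneous cohomological field theory
with flat unit having this Frobenius manifold.

Let $\CH=z\p_z+\mu+\xi/z$, and denote the polynomial part of a Laurent polynomial
by $(-)_+$.

\begin{theorem} \label{cohft}
If $x$ is balanced, then
$$
D_x\Omega^q_g(\gamma) = \sum_{a=1}^n x(a)\,
\Omega^q_g(\gamma_1,\dots,(\CH\gamma_a)_+,\dots,\gamma_n)
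- \pi_*\bigl( x\,\Omega^q_g(\gamma_1,\dots,\gamma_n,z\CH q) \bigr) .
$$
\end{theorem}
\begin{proof}
Fix $\Gamma$ and a labelling, and let $F$ be the corresponding term of
\eqref{Omega}. Let $F_h$ be the result of inserting $\xi$ at $h$: on an edge,
$MM^T$ is replaced by $M\xi M^T$, and on a leg, $\gamma_a$ is replaced by
$\xi\gamma_a(0)$.

By \eqref{ode}, $z\p_z(M\gamma)_i=(M\CH\gamma)_i-u_i(M\gamma)_i/z$. Apply this to
each factor of $F$. The two terms involving $\mu$ cancel on each edge. The legs
give the first sum in the theorem, and what remains of $D_xF$ is the sum over the
vertices $v$, with $i=i(v)$, of
\begin{equation} \label{left}
\sum_{h\in v} \frac{x(h)(F_h-u_iF)}{\psi_h}
- \kappa_v\Bigl[ x_v(z) \Bigl( \frac{(M\CH q)_i}{\tau_i} - \frac{u_i}{z} \Bigr)
\Bigr] F .
\end{equation}

Let $y=\Omega^q_g(\gamma,z\CH q)$. Our labelling contributes
$z(M\CH q)_iF/\tau_i$ to $y_v(z)$, and the value of this at $z=0$ is $u_iF$. A
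trivalent rational vertex carrying the new leg acts as $\xi$, so the contribution
to $y(h)$ is $F_h$. By \eqref{piv}, the contribution to $\pi_v(xy)$ is
\begin{equation} \label{right}
\kappa_v\Bigl[ x_v(z) \frac{(M\CH q)_i}{\tau_i} \Bigr] F
+ \sum_{h\in v} \frac{a_{v,0}u_iF-x(h)F_h}{\psi_h} .
\end{equation}
The sum of \eqref{left} and \eqref{right} is $u_i\pi_v(x)F=0$.
\end{proof}

We apply this first to the 3-spin Frobenius manifold, with potential
$t_0^2t/2+t^4/72$, at the point $(0,t)$. Take the $\gamma_a$ and $p$ to be
independent of $t$ in the flat basis. In each degree, the Taylor coefficients in
$p$ of $\Omega^q_g(\gamma)$ are Laurent polynomials in $t$. Call the coefficients
of negative powers of $t$, together with all classes of degree greater than
$3g-3+n$, the basic relations. Then $P_{g,n}$ is the span of the classes obtained
by placing a basic relation at one vertex of a tree, and arbitrary classes at the
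others. (By \eqref{push}, the derivative of $\Omega^q_g(\gamma)$ in the direction
$p$ is $-\pi_*\Omega^q_g(\gamma,zp)$, so the Taylor coefficients are Pixton's
relations with their additional $\kappa$ decorations.)

We use the following facts (Pixton \cite{Pix1}, Pandharipande, Pixton and
Zvonkine \cite{PPZ}, Janda \cite{J}): the spaces $P_{g,n}$ are ideals, they are
preserved by $\pi_*$ and $\pi^*$, they vanish in the Chow ring of $\Mct_{g,n}$,
and the restriction of $P_{g,0}$ to the tree with one vertex is the Faber-Zagier
ideal.

In the flat basis, $\CH$ is polynomial in $t$. Taking the polar part of
Theorem~\ref{cohft}, we see that $D_x$ carries the basic relations into
$P_{g,n}$. By Proposition~\ref{derivation}, $D_x$ preserves $P_{g,n}$.

Next, we take the quantum cohomology of $\CP^1$, where $E=2H$ and $\mu$ has
eigenvalues $-\frac12$ on $1$ and $\frac12$ on $H$. Let $\Omega_{g,d}(\gamma)$ be
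the Gromov-Witten class of degree $d$ with insertions $\gamma_a=H^{p_a}$, regarded
as an element of $S_{g,n}/N_{g,n}$. Separating Theorem~\ref{cohft}, with
$q=\mathbf{1}$, into homogeneous components gives
\begin{equation} \label{line}
D_x\Omega_{g,d}(\gamma) = \Bigl( \tfrac12\pi_*(x\omega) + \sum_{a=1}^n
(p_a-\tfrac12)\,x(a) \Bigr) \Omega_{g,d}(\gamma)
- 2\pi_*\bigl( x\,\Omega_{g,d}(\gamma,H) \bigr) .
\end{equation}
In degree 0, we have $\Omega_{g,0}(1,\dots,1)=2(-1)^{g-1}\lambda_{g-1}$ and
$\Omega_{g,0}(1,\dots,1,H)=(-1)^g\lambda_g$ \cite{GP}. Since $\pi_*x=0$, it
follows that
\begin{equation} \label{eigen}
D_x\lambda_{g-1} \equiv \tfrac12 \Bigl( \pi_*(x\omega) - \sum_{a=1}^n x(a) \Bigr)
\lambda_{g-1} \mod N_{g,n} .
\end{equation}
Now $\alpha\in N'_{g,n}$ if and only if $\lambda_{g-1}\alpha\in N_{g,n}$. By
\eqref{eigen} and the Leibniz rule, $D_x$ preserves $N'_{g,n}$. This completes
the proof of Theorem~\ref{formal}.

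\section{Derivations of Hodge cohomology}

We turn to Theorem~\ref{actual}. The tangent bundle of $\Mbar_{g,n}$ is a direct
image from the universal curve, so a class on the curve acts on it, provided that
the class involves only forms pulled back from the base. We compute the resulting
derivation, and then show that $\lambda_gx$ is a class of this type.

Let $B$ be a product of moduli spaces of stable curves. We identify $H^*(B,\C)$
with $\bigoplus H^q(B,\Omega^p_B)$, the cohomology of the symmetric algebra on
$\Omega^1_B[1]$. Classes of type $(k,k)$ have degree zero in this algebra, and
give rise to no signs. If $\phi\in H^k(B,\End(T_B)\otimes\Omega^k_B)$ is
represented by a matrix $(\phi^a_b)$ of $(k,k)$-forms, and $i_a$ is contraction
with $\p/\p z^a$, then
$$
\DD_\phi = \sum_{a,b} \phi^a_b \wedge dz^b \wedge i_a
$$
is a derivation of the Dolbeault complex which commutes with $\bar\p$. It induces
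a derivation of $H^*(B,\C)$.

\begin{lemma} \label{functorial}
Let $f:B'\to B$ be a morphism, and suppose that
$\phi'\in H^k(B',\End(T_{B'})\otimes f^*\Omega^k_B)$ satisfies
$df\circ\phi'=f^*\phi\circ df$. Then
$$
\DD_\phi f_*\beta = f_*\bigl( \DD_{\phi'}\beta - (\tr\phi'-f^*\tr\phi)\beta
\bigr) .
$$
\end{lemma}
\begin{proof}
Inserting the two sides of the hypothesis into a class $\gamma$ on $B$ shows that
$\DD_{\phi'}f^*\gamma=f^*\DD_\phi\gamma$. If $\DD_\phi\gamma$ has top degree, then
$\phi^a_b\wedge dz^b\wedge\gamma=0$. Applying $i_a$ to this equation gives
$$
\int_B \DD_\phi\gamma = \int_B \rho\,\gamma , \qquad \text{where }
\rho = \tr\phi - \sum_{a,b} dz^b\wedge i_a\phi^a_b .
$$
Let $\rho'$ be the corresponding class on $B'$. The second terms of $\rho'$ and of
$f^*\rho$ are the same contraction of $df\circ\phi'$ and of $f^*\phi\circ df$.
Hence $\rho'-f^*\rho=\tr\phi'-f^*\tr\phi$. We now have
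$$
\int_B (\DD_\phi f_*\beta)\,\gamma
= \int_{B'} \beta\,f^*(\rho\gamma-\DD_\phi\gamma)
= \int_{B'} \bigl( \DD_{\phi'}\beta - (\rho'-f^*\rho)\beta \bigr) f^*\gamma ,
$$
and Poincar\'e duality completes the proof.
\end{proof}

Let $\pi:C\to B$ be the disjoint union of the universal curves
$\pi_v:C_v\to B$ of the factors, with sections $s_h$. Let $\TT_\pi$ be its
relative tangent complex, and let $\TT=\TT_\pi(-\sum_hs_h)$, so that
$T_B=R\pi_*\TT[1]$. Cup product with a class
$$
y \in H^k(C,\pi^*\Omega^k_B)
$$
defines an element of $H^k(B,\End(T_B)\otimes\Omega^k_B)$, and so a derivation
$\DD^y$. Cup product with a fixed \v{C}ech cocycle commutes with all
$\CO$-linear maps of complexes. In particular, the trace of $y$ on direct images
is additive in exact triangles.

\begin{proposition} \label{rules}
If $\iota:B'\to B$ is a gluing map, then
$$
\DD^y\psi_h = y(h)\,\psi_h , \qquad
\DD^y\kappa_{v,j} = j\,\pi_{v*}(y\,\omega^{j+1}) , \qquad
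\DD^y\iota_*\beta = \iota_*\Bigl( \DD^y\beta+\sum_e y(e)\,\beta \Bigr) ,
$$
where the derivation on $B'$ is defined by the pull-back of $y$.
\end{proposition}
\begin{proof}
The complex $\TT(-s_h)$ governs the deformations of the pointed curve together
with a nonzero tangent vector at $s_h$. Hence the Atiyah class
$\psi_h\in\Hom(T_B,\CO_B[1])$ is induced, up to a constant factor, by the
restriction map $\TT\to s_{h*}s_h^*\TT=s_{h*}\CO_B$. This map is $\CO_C$-linear,
and $y$ acts on its target as $y(h)$. This gives the first formula.

Let $\nu$ be the partial normalization of the pull-back of $C$ to $B'$, and let
$\TT'$ be the analogue of $\TT$ for $B'$. The cone of $\nu_*\TT'\to\TT$ is the sum
of the lines $T_h\otimes T_{h'}$ at the nodes $e=\{h,h'\}$, placed in degree~1.
The direct image of this triangle is the normal bundle sequence of $\iota$.
Lemma~\ref{functorial} applies, with
$\tr\phi'-\iota^*\tr\phi=-\sum_ey(e)$, and gives the third formula.

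Finally, let $B'=C_v$, the moduli space with one more point on the factor $v$. Let
$c:C'\to C\times_BB'$ be the contraction map from its universal curve, and let
$\Delta$ be the diagonal section of $C\times_BB'$. The differential of $c$ gives
an $\CO$-linear map from $Rc_*\TT'$ to the fibre of $\TT\to\Delta_*\TT_{\pi_v}$;
this fibre governs the deformations of the pointed curve together with an
arbitrary point. The map is an isomorphism away from $\Delta$. It also becomes an
isomorphism after push-forward to $B'$, by Knudsen's identification of the two
moduli problems \cite{K}. Its cone is supported on a section, and therefore
vanishes. We obtain an exact triangle
$$
Rc_*\TT' \longrightarrow \TT \longrightarrow \Delta_*\TT_{\pi_v} ,
$$
whose direct image is the tangent triangle of $\pi_v$. Since $\TT_{\pi_v}$ has
rank one, Lemma~\ref{functorial} applies with $\tr\phi'-\pi_v^*\tr\phi=y$. By the
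first formula, the derivation on $B'$ sends $\omega$ to $y\omega$. Thus
$$
\DD^y\kappa_{v,j} = \pi_{v*}\bigl( (j+1)y\,\omega^{j+1}-y\,\omega^{j+1} \bigr) ,
$$
which is the second formula.
\end{proof}

The values of $\DD^y$ on tautological classes thus depend only on the image of $y$
in $H^k(C,\Omega^k_C)$. It remains to lift $\lambda_gx$. Write $M=\Mct_{g,n}$ and
$\Delta_0=\Mbar_{g,n}\setminus M$. Over $M$, we have the Hodge filtration
$0\to\EE\to\VV\to\EE^\vee\to0$, the Gauss-Manin connection $\nabla$ on $\VV$, and
the Kodaira-Spencer map $\theta:\EE\to\Omega^1_M\otimes\EE^\vee$. The next lemma
says that multiplication by $\lambda_g$ factors through $\theta$, with compact
supports.

\begin{lemma} \label{factor}
Let $g>0$. There are $\bar\p$-closed forms $\Lambda$ of type $(g,g)$, and $W$ of
type $(g-1,g)$ with values in $\Hom(\EE^\vee,\EE)$, both with compact support in
$M$, such that $\Lambda$ represents $\lambda_g$ on $\Mbar_{g,n}$ and
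$$
W\circ\theta = \Lambda\cdot\mathrm{id}_\EE .
$$
\end{lemma}
\begin{proof}
Cover $\Mbar_{g,n}$ by finitely many small polydisc charts $U_a$. On each, choose
a Lagrangian space of $A$-cycles, spanned by the vanishing cycles of the central
curve and by $A$-cycles on its normalization. It is fixed by the local monodromy,
and the $A$-periods trivialize $\EE$ on all of $U_a$. Over $U_a\cap M$, let
$p_a:\VV\to\EE$ send a class to the holomorphic form with the same $A$-periods.
Then $p_a\nabla$ is the connection on $\EE$ defined by this trivialization.

Let $p$ be the average of the $p_a$ over a partition of unity and the finite
groups of the charts. Then $p\nabla$ extends to a smooth connection on $\EE$ over
$\Mbar_{g,n}$, compatible with the holomorphic structure. The form
$\sigma=\bar\p p$ vanishes on $\EE$, so it takes values in $\Hom(\EE^\vee,\EE)$,
and the $(1,1)$-part of the curvature is $\Theta=\sigma\wedge\theta$. Up to a
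common constant factor, we set
$$
\Lambda = \det\Theta , \qquad W = \adj(\Theta)\,\sigma ,
$$
where $\adj(\Theta)$ is the adjugate matrix. These forms are $\bar\p$-closed, and
$W\theta=\Lambda$ by Cramer's rule.

At a point of $\Delta_0$, let $\gamma$ be a nonseparating vanishing cycle. It lies
among the $A$-cycles of every chart containing that point. Hence
$\int_\gamma p(v)=\int_\gamma v$ nearby, and $\sigma$ takes values in the
hyperplane $\ker\int_\gamma$ of $\EE$. Now $\Lambda$ and the entries of $W$ are
determinants of $g$ columns, all lying in this hyperplane. They therefore vanish
near $\Delta_0$.
\end{proof}

\begin{proposition} \label{lift}
Let $n>0$, and let $x$ be balanced of degree $k$. There is a compactly supported
class $y\in H^{g+k}_c(\pi^{-1}(M),\pi^*\Omega_M^{g+k})$ whose image in
$H^*(\Mbar_{g,n+1},\C)$ is $\lambda_gx$.
\end{proposition}
\begin{proof}
Let $C=\pi^{-1}(M)$, and let $f:\CJ\to M$ be the abelian scheme of line bundles of
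multidegree zero. Let $\mathcal{L}$ be the universal line bundle on
$C\times_M\CJ$, trivialized along the first marked point, and let
$$
z = \mathrm{pr}_{\CJ*}\bigl( x\,c_1(\mathcal{L}) \bigr) \in H^k(\CJ,\Omega^k_\CJ) .
$$
Multiplication by an integer $m$ on $\CJ$ multiplies $z$ by $m$.

Let $\mathsf{a}:C\to\CJ$ be the Abel-Jacobi map based at the first marked point.
The pull-back of $\mathcal{L}$ to the universal curve over $C$ is
$\CO(s_{n+1}-s_1)$, up to vertical divisors and a line bundle from the base.
Since $x$ is balanced, these corrections contribute nothing to the fibre
integral, and
\begin{equation} \label{abel}
\mathsf{a}^*z = x-\pi^*x(1) .
\end{equation}
If $g=0$, this already proves the proposition, so assume that $g>0$.

The sheaf $\Omega^r_\CJ$ has a filtration with quotients
$f^*(\Omega^{r-i}_M\otimes\bigwedge^i\EE)$, and
$R^jf_*\CO_\CJ=\bigwedge^j\EE^\vee$. Multiplication by $m$ acts on the piece
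$(i,j)$ as $m^{i+j}$. Hence the summand of $Rf_*\Omega^r_\CJ$ on which it acts as
$m$ is the complex
$$
\Omega^{r-1}_M\otimes\EE \xrightarrow{\ \theta\ } \Omega^r_M\otimes\EE^\vee
$$
in degrees 0 and 1, and its second term is a summand of $Rf_*f^*\Omega^r_M$.

Let $z'\in H^k(M,\Omega^{k-1}_M\otimes\EE)$ be the image of $z$. Then
$\theta z'=0$, and Lemma~\ref{factor} shows that $\Lambda z'=W(\theta z')$
vanishes in cohomology with compact supports. By the long exact sequence,
$\Lambda z$ lifts to $H^{g+k}_c(\CJ,f^*\Omega^{g+k}_M)$. Pull back this lift by the
proper map $\mathsf{a}$, and add $\pi^*(\Lambda\,x(1))$. By \eqref{abel}, the
result is a lift of $\Lambda x$.
\end{proof}

To prove Theorem~\ref{actual}, extend $y$ by zero and set $\DD_x=\DD^y$. Comparing
Proposition~\ref{rules} with \eqref{Dx}, we find that
$\DD_x\alpha=\lambda_gD_x\alpha$. By Deligne \cite[Corollaire 8.2.8]{D}, a class
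which vanishes on $M$ has the form $\iota_*\beta$, where
$\iota:\Mbar_{g-1,n+2}\to\Mbar_{g,n}$ is the gluing map. The pull-back of $y$ along
$\iota$ is zero, so $\DD_x\iota_*\beta=0$ by Proposition~\ref{rules}. This proves
the last assertion of the theorem.

\section{Smooth curves}

Let $g\ge2$ and $\chi=2g-2$. For $n\le1$, the class $\lambda_g\lambda_{g-1}$
vanishes on the boundary of $\Mbar_{g,n}$. Restriction to the tree with one vertex
therefore carries $N'_{g,n}$ onto the kernel of the $\lambda_g\lambda_{g-1}$
pairing on polynomials in $\kappa$ and $\psi$. By Theorem~\ref{formal} and
Lemma~\ref{balance}, the derivation \eqref{Dv} preserves this kernel, as well as
the image of $P_{g,n}$, whenever $\pi_*x=0$.

For $n=0$, the class $x=\omega^k-\kappa_{k-1}\omega/\chi$ gives the derivation
$D_k$ of Theorem~\ref{smooth}. For $n=1$, let $s$ be the class of the section,
and take $x=s-(\omega-s)/\chi$. In terms of $\psi$ and the classes $\kappa_j$
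pulled back from $\M_g$, the resulting derivation $D$ is
$$
D\kappa_j = j \Bigl( \psi^{j+1}-\frac{\kappa_{j+1}}{\chi} \Bigr) , \qquad
D\psi = -\Bigl( 1+\frac1\chi \Bigr) \psi^2 .
$$
Both families of ideals are preserved by $\pi^*$ and $\pi_*$, where
$\pi_*\psi^j=\kappa_{j-1}$. Hence the Faber-Zagier ideal and the kernel of the
pairing are preserved by the operators
$$
L_k = \pi_*\,D^{k+1}\,\pi^* , \qquad k\ge0 ,
$$
of degree $k$ and order $k+1$. The operator $L_0$ is the grading, and
$$
L_1 = \sum_{i,j} ij \Bigl( \kappa_{i+j+1}-\frac{2\kappa_i\kappa_{j+1}}{\chi}
\Bigr) \p_i\p_j - \Bigl( 1+\frac2\chi \Bigr) \sum_j j(j+1)\,\kappa_{j+1}\p_j .
$$
On polynomials of degree $d$, we have $\sum_ii\kappa_i\p_i\p_j=(d-j)\p_j$. This
gives the formula of Theorem~\ref{smooth}, and finishes its proof.

For example, in genus 5, the operator $L_1$ carries the relation
$5\kappa_1^2-72\kappa_2$ to the relation
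$\frac{55}{2}(20\kappa_3-\kappa_1\kappa_2)$. Combining \eqref{parts} with
\eqref{eigen}, we also obtain first order constraints on the
$\lambda_g\lambda_{g-1}$ integrals:
$$
\int_{\Mbar_g} (D_k\alpha)\,\lambda_g\lambda_{g-1}
= \int_{\Mbar_g} \Bigl( \Bigl( k+\frac12+\frac{k-1}{\chi} \Bigr) \kappa_k
- \frac{3\kappa_1\kappa_{k-1}}{2\chi} \Bigr) \alpha\,\lambda_g\lambda_{g-1} .
$$
For $g\ge4$, the case $\alpha=1$, $k=g-2$ says that the integrals of
$\kappa_1\kappa_{g-3}$ and $\kappa_{g-2}$ are in the ratio $4g(g-2)/3$, in
agreement with Faber's proportionalities \cite{F}.

\begin{thebibliography}{99}

\bibitem{CLS} S. Canning, H. Larson and J. Schmitt, \emph{The Gorenstein property
and Pixton's conjecture for compact type moduli}, arXiv:2607.02249.

\bibitem{D} P. Deligne, \emph{Th\'eorie de Hodge, III}, Publ. Math. IH\'ES
\textbf{44} (1974), 5--77.

\bibitem{EHX} T. Eguchi, K. Hori and C.-S. Xiong, \emph{Quantum cohomology and
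Virasoro algebra}, Phys. Lett. B \textbf{402} (1997), 71--80.

\bibitem{F} C. Faber, \emph{A conjectural description of the tautological ring of
the moduli space of curves}, in Moduli of curves and abelian varieties, Vieweg,
1999, 109--129.

\bibitem{FP} C. Faber and R. Pandharipande, \emph{Hodge integrals, partition
matrices, and the $\lambda_g$ conjecture}, Ann. of Math. \textbf{157} (2003),
97--124.

\bibitem{GOP} E. Getzler, A. Okounkov and R. Pandharipande, \emph{Multipoint
series of Gromov-Witten invariants of $\CP^1$}, Lett. Math. Phys. \textbf{62}
(2002), 159--170.

\bibitem{GP} E. Getzler and R. Pandharipande, \emph{Virasoro constraints and the
Chern classes of the Hodge bundle}, Nuclear Phys. B \textbf{530} (1998),
701--714.

\bibitem{Giv} A. Givental, \emph{Gromov-Witten invariants and quantization of
quadratic Hamiltonians}, Mosc. Math. J. \textbf{1} (2001), 551--568.

\bibitem{GrP} T. Graber and R. Pandharipande, \emph{Constructions of
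nontautological classes on moduli spaces of curves}, Michigan Math. J.
\textbf{51} (2003), 93--109.

\bibitem{J} F. Janda, \emph{Relations on $\Mbar_{g,n}$ via equivariant
Gromov-Witten theory of $\mathbb{P}^1$}, Algebr. Geom. \textbf{4} (2017),
311--336.

\bibitem{K} F. Knudsen, \emph{The projectivity of the moduli space of stable
curves, II}, Math. Scand. \textbf{52} (1983), 161--199.

\bibitem{KLMP} Y. Kononov, W. Lim, M. Moreira and W. Pi, \emph{Cohomology rings of
the moduli of one-dimensional sheaves on the projective plane: perversity, Chern
classes and relations}, preprint, 2024.

\bibitem{LM} W. Lim and M. Moreira, \emph{Virasoro constraints and representations
for quiver moduli spaces}, preprint, 2024.

\bibitem{LW} X. Liu and C. Wang, \emph{An AI-generated proof of Virasoro
conjecture for Gromov-Witten invariants}, arXiv:2612.22837.

\bibitem{OA} OpenAI, \emph{A high-arity counterexample to Pixton completeness in
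Chow}, preprint, 2026, github.com/openai/math.

\bibitem{PPZ} R. Pandharipande, A. Pixton and D. Zvonkine, \emph{Relations on
$\Mbar_{g,n}$ via 3-spin structures}, J. Amer. Math. Soc. \textbf{28} (2015),
279--309.

\bibitem{PTY} D. Petersen, M. Tavakol and Q. Yin, \emph{Tautological classes with
twisted coefficients}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{54} (2021),
1179--1236.

\bibitem{Pix1} A. Pixton, \emph{Conjectural relations in the tautological ring of
$\Mbar_{g,n}$}, arXiv:1207.1918.

\bibitem{Pix2} A. Pixton, \emph{The tautological ring of $\M_{25}$ is not
Gorenstein}, arXiv:2609.15949.

\bibitem{Po} A. Polishchuk, \emph{Lie symmetries of the Chow group of a Jacobian
and the tautological subring}, J. Algebraic Geom. \textbf{16} (2007), 459--476.

\bibitem{Ta} M. Tavakol, \emph{The tautological ring of $M_{1,n}^{ct}$}, Ann.
Inst. Fourier \textbf{61} (2011), 2751--2779.

\bibitem{Te} C. Teleman, \emph{The structure of 2D semi-simple field theories},
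Invent. Math. \textbf{188} (2012), 525--588.

\bibitem{Y} Q. Yin, \emph{Cycles on curves and Jacobians: a tale of two
tautological rings}, Algebr. Geom. \textbf{3} (2016), 179--210.

\end{thebibliography}

\end{document}
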